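\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{Smooth limits of aspherical projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A compact complex manifold which is a limit of projective manifolds need
not be projective, or even K\"ahler, as Hironaka discovered (\cite{hir}).
The question guiding this article is whether this can still happen when
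the manifolds are aspherical, that is, when their universal cover is
contractible.

For some explicit classes it is known that it cannot. Catanese proved that
complex tori deform in the large only to complex tori, and likewise for
the products of a torus with a curve of genus at least $2$ (cf.
\cite{cat}, section 4). These proofs use the holomorphic $1$-forms of the
manifolds, and a general aspherical manifold need not have any.

A related question was asked by Yau (\cite{s-y}, Chapter IX, Problem 55):
is a compact complex manifold K\"ahler, if it can be deformed to a
K\"ahler-Einstein manifold of nonpositive scalar curvature? Li has recently
shown that the answer is yes in dimension at most $3$, and no in every
dimension at least $4$ (cf. \cite{li1}, \cite{li2}).

We prove here that {\bf in dimension at most $6$ every smooth limit of
aspherical projective manifolds is projective}. No assumption is made on
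the fundamental group or on the Kodaira dimension. It follows that Yau's
question has a positive answer for aspherical manifolds also in dimensions
$4$, $5$ and $6$, where the general answer is negative.

In dimension at least $7$ we do not settle the question. We show that the
limit is still isomorphic to a projective variety $Y$ over the complement
of a subset of codimension at least $7$ in $Y$. Moreover, over a general
point of each component of this subset the fibre must have second Betti
number zero. In particular, it can be neither smooth nor projective.

The difficulty is that, on a non K\"ahler manifold, asphericity does not
visibly forbid rational curves: it only makes them homologous to zero. We
contract all these curves, and compare two estimates for the dimension $e$
of the fibres over a stratum of codimension $m$. The topology of the
central fibre gives $m\geq 2e+1$. Deforming curves in the total space,
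which has one more dimension, gives $m\leq 2e$ as long as $e\leq 2$.

Section 1 contains the statements, under a hypothesis weaker than
asphericity, and the first reductions. In section 2 we construct the
contraction. The two estimates are proved in sections 3 and 4, and the
latter ends with the proof of the main theorem. Section 5 deals with
arbitrary dimension. It is the only place where we use Landi's recent
proof of Shokurov's bound for minimal log discrepancies (\cite{lan}).

\section{What can happen in the limit?}

By a {\bf family} we mean a proper holomorphic submersion
$\pi:\X\to\Delta$ over a disk, with connected fibres $X_t$ of dimension
$n\geq 2$. All the fibres are diffeomorphic, and we identify their homology
with that of $\X$. Two manifolds are {\bf deformation equivalent} if they
are joined by a finite chain of families. We write line bundles additively,
and we let $K$ be the canonical bundle of $\X$, which restricts to the
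canonical bundle of each fibre.

\medskip

{\bf Question 1: if $X_t$ is projective and aspherical for $t\neq 0$, is
$X_0$ projective?}

\medskip

Only a small part of the asphericity will matter.

\begin{df}
Let $X$ be a compact complex manifold of dimension $n\geq2$, with universal
cover $\tilde X$. We say that $X$ satisfies {\bf condition $(*)$} if the
map
$$ H_{2k}(\tilde X,\Q)\longrightarrow H_{2k}(X,\Q) $$
is zero for $1\leq k\leq n/2$.
\end{df}

\begin{oss}\label{rat}
1) The condition is topological, and aspherical manifolds satisfy it. So
does a smooth complete intersection of ample divisors in an aspherical
projective manifold, if its dimension $n$ is odd. Indeed, by Lefschetz'
theorem its universal cover is $(n-1)$-connected.

2) Every map $\PP^1\to X$ lifts to $\tilde X$. Hence under $(*)$ all
rational curves are zero in $H_2(X,\Q)$. If moreover $X$ is projective,
then it has no rational curves, and $K_X$ is nef by Mori's theorem
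(\cite{k-m}, Theorem 1.13).
\end{oss}

Our main result is the following.

\begin{teo}\label{main}
Let $\pi:\X\to\Delta$ be a family of manifolds of dimension $n\leq 6$
satisfying $(*)$, for instance of aspherical manifolds. If $X_t$ is
projective for all $t\neq 0$, then $X_0$ is projective.

More precisely, let $L$ be a line bundle on $\X$ which is ample on $X_t$
for all $t\neq0$. Then $K+\epsilon L$ is ample on $X_0$ for every
sufficiently small rational $\epsilon>0$.
\end{teo}

\begin{cor}\label{yau}
Let $X'$ be a compact aspherical K\"ahler-Einstein manifold of nonpositive
scalar curvature and of dimension at most $6$. Then every compact complex
manifold deformation equivalent to $X'$ is K\"ahler, and indeed
K\"ahler-Einstein.
\end{cor}

In arbitrary dimension we have:

\begin{teo}\label{high}
Let $\pi:\X\to\Delta$ be a family of manifolds satisfying $(*)$, with $X_t$
projective for $t\neq 0$. Then there is a bimeromorphic morphism
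$\phi:X_0\to Y$ onto a normal projective variety, with the following
property. Let $Z$ be an irreducible component of the locus over which
$\phi$ is not an isomorphism, and let $F$ be the fibre over a general point
of $Z$. Then
$$ \dim F\geq 3,\qquad \operatorname{codim}_Y Z\geq 2\dim F+1,\qquad
H^2(F,\Q)=0 .$$
\end{teo}

\begin{oss}
The family is essential: a Moishezon threefold satisfying $(*)$ need not be
projective.

Take a Lefschetz pencil of very ample divisors in an abelian fourfold $A$.
Let $Y'$ be a smooth member, $Y$ a member with one node, and $X$ a small
resolution of $Y$. The vanishing cycles are conjugate up to sign, and they
span the kernel of $H_3(Y',\Q)\to H_3(A,\Q)$. This kernel is non zero,
since $h^{3,0}(Y')>h^{3,0}(A)$. Hence each vanishing cycle is non zero, and
$$b_2(X)=b_4(X)=b_4(Y)=b_4(Y')=b_2(A).$$
The injection $H^2(A,\Q)\to H^2(X,\Q)$ is therefore onto. So $X$ satisfies
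$(*)$, although it contains a rational curve.
\end{oss}

We begin with two standard lemmas, which provide the line bundle $L$.

\begin{lem}\label{discrete}
If a line bundle $L$ on $\X$ is ample on one fibre $X_s$, then it is ample
on $X_t$ for all $t$ outside a closed discrete subset of $\Delta$.
\end{lem}

PROOF. Choose $m$ such that $mL$ is very ample on $X_s$ and
$H^1(X_s,mL)=0$. Since $\Delta$ is Stein, a basis of $H^0(X_s,mL)$ extends
to $\X$, and defines a meromorphic map to some $\PP^N$. Its graph is proper
over $\PP^N\times\Delta$.

Consider the base locus in $\X$, and the set of points of
$\PP^N\times\Delta$ over which the graph has a fibre of positive dimension.
Both are analytic and proper over $\Delta$, and their images in $\Delta$
miss $s$. So these images are closed and discrete. For $t$ outside them,
$mL$ is the pull back of $\hol(1)$ under a finite morphism $X_t\to\PP^N$.
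\QED

\begin{lem}\label{exist}
Assume that $X_t$ is projective for all $t\neq0$. After shrinking $\Delta$
around $0$, there is a line bundle $L$ on $\X$ which is ample on $X_t$ for
all $t\neq 0$.
\end{lem}

PROOF. By a theorem of Popovici (\cite{pop2}, cf. also \cite{pop1}), if
$X_t$ is Moishezon for all $t\neq0$, then so is $X_0$. Thus all the fibres
have a Hodge decomposition, and by semicontinuity their Hodge numbers are
constant. Hence $R^2\pi_*\hol_{\X}$ is locally free and commutes with base
change.

The group $H^2(\X,\Z)$ is countable, so one of its elements $\gamma$ is an
ample class on $X_t$ for uncountably many $t$. The image of $\gamma$ in
$H^2(\X,\hol_\X)=H^0(\Delta,R^2\pi_*\hol_\X)$ vanishes at these points,
hence identically. So $\gamma=c_1(L)$ for some $L$, and Lemma
\ref{discrete} applies.
\QED

Popovici's theorem is used nowhere else. It is not needed for the second
statement of Theorem \ref{main}, nor for Corollary \ref{yau}.

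\medskip

STANDING ASSUMPTION. From now on the fibres of $\pi$ satisfy $(*)$, and $L$
is a line bundle on $\X$ which is ample on $X_t$ for $t\neq 0$. We set
$$X:=X_0,\qquad D_\epsilon:=K+\epsilon L \quad (\epsilon\in\Q,\
\epsilon>0).$$

By Remark \ref{rat}, for $t\neq 0$ the fibre $X_t$ has no rational curves,
and $D_\epsilon$ is ample on it. For very general $t$, every multiple of
$L$ or of $D_\epsilon$ has at least as many sections on $X$ as on $X_t$.
Therefore $L$ and $D_\epsilon$ are big on $X$, and $X$ is Moishezon.

\section{Contracting the rational curves of the central fibre}

The minimal model program was used to detect the failure of projectivity
by Villalobos-Paz (\cite{vp}), and a semiampleness criterion close to the
one below appears, for Calabi-Yau threefolds, in \cite{li2}.

We need two facts about a resolution $q:W\to Y$, where $W$ is projective
and $(Y,\Theta_Y)$ is a projective Kawamata log terminal (klt) pair.
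\begin{itemize}
\item The fibres of $q$ are rationally chain connected (Hacon and
McKernan, \cite{h-m}).
\item The map $\pi_1(W)\to\pi_1(Y)$ is an isomorphism (Takayama,
\cite{tak}).
\end{itemize}

\begin{prop}\label{contr}
There is $\epsilon_0>0$ such that $D_\epsilon$ is semiample on $X$ for
$0<\epsilon<\epsilon_0$. It defines a bimeromorphic morphism $\phi:X\to Y$
onto a normal projective variety, and

1) the fibres of $\phi$ are rationally chain connected;

2) if $S$ is an irreducible subvariety of a fibre, of dimension $k$ with
$1\leq k\leq n/2$, then $[S]=0$ in $H_{2k}(X,\Q)$;

3) $\phi$ contracts every rational curve of $X$.
\end{prop}

PROOF. Let $\mu:X'\to X$ be a modification with $X'$ smooth and projective.
Write $K_{X'}=\mu^*K_X+R$, where $R$ is effective and $\mu$-exceptional.
Choose an effective $\Q$-divisor $\Theta\sim_\Q\mu^*L$, and $\epsilon_0$
such that $(X',\epsilon\Theta)$ is klt for $\epsilon<\epsilon_0$. Fix such
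an $\epsilon$, and let $D$ be the restriction of $D_\epsilon$ to $X$.

STEP I. The divisor $K_{X'}+\epsilon\Theta\sim_\Q\mu^*D+R$ is big. By
\cite{bchm} the pair has a log canonical model $(Y,\Theta_Y)$. This is a
klt pair, and $H:=K_Y+\Theta_Y$ is ample. Take a common projective
resolution $p':W\to X'$, $q:W\to Y$, and set $p:=\mu\circ p'$. Then
$$ p^*D+p'^*R\sim_\Q q^*H+G',$$
where $G'$ is effective and $q$-exceptional.

For $m$ sufficiently divisible, $mG'$ is the fixed part of the linear
system $|m(p^*D+p'^*R)|$. Since $R$ is $\mu$-exceptional, this fixed part
contains $mp'^*R$. So $G:=G'-p'^*R$ satisfies $0\leq G\leq G'$, and
$$ p^*D\sim_\Q q^*H+G,\qquad G\ \text{is $q$-exceptional}.$$

STEP II. Let $W_y$ be a fibre of $q$. It is connected, and by Takayama's
theorem $\pi_1(W_y)$ has trivial image in $\pi_1(W)$. Hence $p:W_y\to X$
lifts to $\tilde X$. By $(*)$,
\begin{equation}\label{zero}
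p_*:H_{2k}(W_y,\Q)\to H_{2k}(X,\Q)\ \text{ is zero for }1\leq k\leq n/2.
\end{equation}

STEP III. If a curve $C$ is contracted by $q$, then
$G\cdot C=D\cdot p_*C=0$ by (\ref{zero}). The negativity lemma
(\cite{k-m}, Lemma 3.39) gives $G=0$.

Thus $p^*D$ is semiample. Since $p_*\hol_W=\hol_X$, also $D$ is semiample,
and $q=\phi\circ p$ for a morphism $\phi$ with $D\sim_\Q\phi^*H$.

We have $\phi^{-1}(y)=p(W_y)$, whence 1). If $S\subset\phi^{-1}(y)$, then
the projective set $p^{-1}(S)\subset W_y$ contains a subvariety mapping
generically finitely onto $S$. So 2) follows from (\ref{zero}). Finally,
$D$ has degree zero on every rational curve and $H$ is ample, whence 3).
\QED

NOTATION. We fix $\epsilon<\epsilon_0$, and let $T\subset Y$ be the closed
set of points whose fibre has positive dimension. Since $Y$ is normal,
$\phi$ is an isomorphism over $Y\setminus T$. If $T$ is empty, then
$D_\epsilon$ is ample on $X$.

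Otherwise we let $Z$ be any irreducible component of $T$, we let $F$ be the
reduced fibre over a general point $y$ of $Z$, and we set
$$ z:=\dim Z,\qquad e:=\dim F\geq 1.$$

\section{Large fibres are visible in homology}

On a smooth compact surface, a contractible curve has negative
self-intersection, so it is not homologous to zero. The decomposition
theorem extends this to all fibres which have at least half the transversal
dimension.

\begin{prop}\label{top}
We have $n-z\geq 2e+1$.
\end{prop}

PROOF. Assume that $2e\geq n-z$, and let $S$ be a component of $F$ of
dimension $e$.

STEP I: $[S]\neq 0$ in $H_{2e}(X,\Q)$.

As $X$ is smooth and $p:W\to X$ has degree one, $\Q_X$ is a direct summand
of $Rp_*\Q_W$. So $R\phi_*\Q_X$ is a direct summand of $Rq_*\Q_W$. By the
decomposition theorem for the projective morphism $q$ (\cite{bbd}, cf.
\cite{dcm}), $R\phi_*\Q_X$ is then a direct sum of shifted intersection
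complexes. One summand is $IC_Y[-n]$, and all the others are supported in
$T$.

Choose a smooth dense Zariski open set $Z^0\subset Z$ such that:
\begin{itemize}
\item it meets no support other than $Y$ and $Z$;
\item it lies in one stratum of a stratification adapted to all the
summands;
\item over it $\phi$ is a locally trivial stratified fibration.
\end{itemize}
This is possible because $Z$ is a component of $T$.

By the support condition, the stalks of $IC_Y[-n]$ along $Z^0$ vanish in
degrees $\geq n-z$, in particular in degree $2e$. Hence the local system
$\mathcal L:=R^{2e}\phi_*\Q|_{Z^0}$ comes entirely from the summands with
support $Z$. In other words, $IC_Z(\mathcal L)[-z-2e]$ is a direct summand
of $R\phi_*\Q_X$. The hypercohomology of this summand in degree $2e$, its
lowest degree, is $H^0(Z^0,\mathcal L)$. Therefore the restriction
$$ H^{2e}(X,\Q)\longrightarrow H^0(Z^0,\mathcal L)$$
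is onto.

The fundamental classes of the $e$-dimensional components of $F$ form a
basis of $H_{2e}(F,\Q)$, which the monodromy permutes. So the element of
$H^{2e}(F,\Q)$ which takes the value $1$ on each of them is invariant, and
comes from a class on $X$. This proves Step I.

STEP II: $2e\leq n$.

Since $D_\epsilon$ is ample on $X_t$ for $t\neq0$, its Chern class
satisfies the hard Lefschetz theorem on the common cohomology of the fibres
(this way of using a nearby fibre goes back to Wi\'sniewski, cf.
\cite{wis3}). Thus the cap product with $c_1(D_\epsilon)$ is injective on
$H_j(X,\Q)$ for $j>n$. But it annihilates $[S]$, because $S$ lies in a
fibre of $\phi$.

Steps I and II together contradict 2) of Proposition \ref{contr}.
\QED

\section{Fibres of dimension one or two}

For a projective contraction the opposite estimate would be the inequality
of Ionescu and Wi\'sniewski (cf. \cite{wis2}), applied to the total space.
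The gain obtained by deforming a rational curve in $\X$ instead of $X$ is
also exploited, for threefolds, in \cite{li2}, Lemma 3.2.

The usual proof starts with a rational curve of minimal degree. In our case
all the curves in $F$ are homologous to zero in $X$, and $F$ may be non
projective. We must therefore first find a degree, and on a surface this is
supplied by Mumford's pull back.

\begin{lem}\label{surf}
Let $S$ be an irreducible reduced compact Moishezon space of dimension $1$
or $2$, and let $x$ be a smooth point of $S$ lying on a rational curve.
Then there is a map $u:\PP^1\to S$, with $u(0)=x$ and
$x':=u(\infty)\neq x$, such that the space of holomorphic maps $\PP^1\to S$
sending $0$ to $x$ and $\infty$ to $x'$ has dimension at most $1$ at $u$.
\end{lem}

PROOF. If $S$ is a curve, we take for $u$ its normalization. Let then $S$
be a surface, $S^\nu$ its normalization, and $\sigma:\hat S\to S^\nu$ the
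minimal resolution. Being a smooth Moishezon surface, $\hat S$ is
projective.

STEP I: the degree.

Let $A$ be an ample divisor on $\hat S$, and let $G_i$ be the
$\sigma$-exceptional curves. Their intersection matrix is negative
definite. So there are rational numbers $a_i\geq 0$ such that
$N:=A+\sum a_iG_i$ is orthogonal to all the $G_i$. After rescaling we may
assume that $N$ is integral.

Then $N$ has positive degree on every non exceptional curve, and
$N^2=N\cdot A>0$. The class of $N$ restricts to zero on $\bigcup G_i$, so
it is the pull back of a class $\alpha\in H^2(S^\nu,\Q)$.

A map $\PP^1\to S$ whose image contains $x$ lifts uniquely to $S^\nu$ and
to $\hat S$. We call its {\bf degree} the value of $\alpha$, or
equivalently of $N$, on the lift. Let $d>0$ be the minimal degree of a non
constant such map, and let $u$ attain it. We parametrize $u$ so that
$u(0)=x$, and so that $x'=u(\infty)$ is a smooth point different from $x$.
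We regard $x$ and $x'$ also as points of $\hat S$.

STEP II: a family of curves through $x$ and $x'$.

Assume that the space of maps in the statement has at $u$ a component of
dimension at least $2$, and let $P$ be the normalization of this germ. The
evaluation $\PP^1\times P\to S$ lifts to $S^\nu$. Hence all the maps in $P$
have degree $d$, and by minimality they are birational onto their images.

The maps with a given image thus lie in finitely many $\C^*$-orbits, and
there must be uncountably many images. Now, the morphisms
$\PP^1\to\hat S$ sending $0,\infty$ to $x,x'$ form countably many
irreducible algebraic families. One of these families contains two maps of
degree $d$ with different images, and we join them by an irreducible curve.

After normalizing, compactifying and resolving, we get a smooth projective
surface $\Sigma$, a fibration $\Sigma\to B$ with general fibre $\PP^1$, and
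a generically finite morphism $\psi:\Sigma\to\hat S$. There are two
sections $s_0,s_\infty$, which $\psi$ contracts to $x$ and $x'$. The
divisor $\psi^*N$ is nef, has positive square, and has degree $d$ on the
fibres.

STEP III: the contradiction.

Every fibre of $\Sigma\to B$ is connected and meets both sections. So it
has a component whose image is a rational curve through $x$. By the
minimality of $d$, this component has multiplicity one, and $\psi^*N$ has
degree zero on all the other components.

A reducible fibre contains a $(-1)$-curve different from any prescribed
component of multiplicity one. We can therefore contract successively all
the other components. We reach a $\PP^1$-bundle over $B$, to which
$\psi^*N$ descends as a class $N'$.

On this surface $N'^2>0$, and $N'$ is orthogonal to the two distinct
sections $s_0$ and $s_\infty$. Their difference is numerically a multiple
of the fibre, on which $N'$ is positive. So they are numerically
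equivalent, and $s_0^2=s_0\cdot s_\infty\geq0$. This contradicts the Hodge
index theorem.
\QED

\begin{prop}\label{curves}
If $e\leq 2$, then $n-z\leq 2e$.
\end{prop}

PROOF. Let $S$ be a component of $F$ of dimension $e$, and let $x\in S$ be
a smooth point of $F$. Since $F$ is rationally chain connected, $x$ lies on
a rational curve of $F$, which is contained in $S$. Take $u$ and $x'$ as in
Lemma \ref{surf}.

Let $P$ be the reduced germ at $u$ of the space of holomorphic maps
$\PP^1\to\X$. Since $K$ has degree zero on rational curves, the standard
estimate of deformation theory (cf. \cite{kol}, II.1, and \cite{li2}, Lemma
3.2 for the analytic setting) gives
$$\dim P\geq\chi(\PP^1,u^*T_\X)=n+1.$$

The image of each map in $P$ is a rational curve in some fibre of $\pi$.
This fibre must be $X$, since the others have no rational curves. By 3) of
Proposition \ref{contr}, the curve lies in a fibre of $\phi$, hence in
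$\phi^{-1}(T)$.

As $y$ is general in $Z$, the set $\phi^{-1}(T)$ has dimension at most
$z+e$ near $F$. So the maps sending $0$ to $x$ form a subgerm of dimension
at least $n+1-z-e$. Their images lie in $F$ and contain $x$, hence they lie
in $S$. Requiring moreover that $\infty$ goes to $x'$ lowers the dimension
by at most $e$. By Lemma \ref{surf} we conclude that $n+1-z-2e\leq 1$.
\QED

Propositions \ref{top} and \ref{curves} together give

\begin{cor}\label{seven}
For every component $Z$ of $T$ we have $e\geq3$ and
$n-z\geq 2e+1\geq 7$.
\end{cor}

PROOF OF THEOREM \ref{main}. By Lemma \ref{exist} it suffices to prove the
second statement. If $n\leq 6$, then $T$ is empty by Corollary \ref{seven}.
So $D_\epsilon$ is ample on $X_0$, for every $\epsilon<\epsilon_0$.
\QED

PROOF OF COROLLARY \ref{yau}. It suffices to treat one family having $X'$
as a fibre.

If the scalar curvature is negative, then $K$ is ample on $X'$. By Lemma
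\ref{discrete} it is ample on $X_t$ outside a closed discrete set. Around
each point of this set we apply the second statement of Theorem \ref{main},
with $L=K$. Thus $K$ is ample on every fibre, and every fibre is
K\"ahler-Einstein by the theorem of Aubin and Yau.

If the scalar curvature is zero, then $X'$ has a finite unramified Galois
cover which is a torus. Indeed, asphericity excludes the simply connected
factors in the Bogomolov decomposition (\cite{bea}). The covering extends
to the family, and by Catanese's theorem (\cite{cat}, section 4) all the
fibres of the covering family are tori. So every $X_t$ is a free finite
quotient of a torus, and has a flat K\"ahler metric. This case needs no
bound on the dimension.
\QED

\section{Higher dimensions and minimal log discrepancies}

For a klt variety $V$ and an irreducible subvariety $B\subsetneq V$, let
$\mld_B(V)$ be the minimum of the log discrepancies of the divisors over
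$V$ with centre $B$. We use the following theorem, conjectured by Shokurov.

\begin{teo}[Landi, \cite{lan}]
For every closed point $x$ of a complex klt variety $V$ one has
$\mld_x(V)\leq\dim V$.
\end{teo}

For a general point $x$ of $B$ one has $\mld_x(V)=\mld_B(V)+\dim B$ (cf.
\cite{amb}). Hence
\begin{equation}\label{landi}
\mld_B(V)\leq\dim V-\dim B .
\end{equation}

We deduce a local analogue of Wi\'sniewski's theorem that Fano manifolds of
large index have Picard number one (\cite{wis1}). The other ingredient is
the known inequality between the two sides of a flop (cf. \cite{kmm},
Lemma 5-1-17), whose short proof we include.

\begin{prop}\label{fact}
Let $(V,y)$ be the germ of an isolated analytic klt singularity of
dimension $c$, with $\mld_y(V)>(c+1)/2$. Then every reflexive sheaf of rank
one on $(V,y)$ has a positive reflexive power which is free.
\end{prop}

PROOF. The sheaf is locally free outside $y$. By the algebraization
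theorems of Artin and Elkik (\cite{art}, \cite{elk}), both the singularity
and the completion of the sheaf come from an algebraic variety. Whether a
reflexive power is free can be checked on the completion. So we may assume
that $V$ is affine and smooth outside $y$, and that the sheaf is
$\hol_V(B)$ for a Weil divisor $B$. Suppose that $B$ is not $\Q$-Cartier.

The two algebras $\bigoplus_{m\geq0}\hol_V(\pm mB)$ are finitely generated
(\cite{bchm}, cf. \cite{kol2}, Exercise 90). They define small projective
birational morphisms $V^\pm\to V$, on which the strict transform of $\pm B$
is $\Q$-Cartier and relatively ample (\cite{k-m}, Lemma 6.2). Let $F^\pm$
be the fibres over $y$, of dimensions $f^\pm$.

For $m$ sufficiently divisible, we can choose $f^++1$ sections $s_i$ of
$\hol_V(mB)$ with no common zero on $F^+$. After shrinking $V$, they
generate $\hol_V(mB)$ outside $y$. In the same way, $f^-+1$ sections $s'_j$
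generate $\hol_V(-mB)$ outside $y$.

The products $s_is'_j$ are regular functions with no common zero outside
$y$. They all vanish at $y$, since otherwise $mB$ would be Cartier. They
map $V$ to the variety of $(f^++1)\times(f^-+1)$ matrices of rank at most
one, and the fibre over the origin is the single point $y$. Therefore
$$ c\leq f^++f^-+1 .$$

We may thus assume that $f^+\geq(c-1)/2$. The morphism $V^+\to V$ is small,
so it preserves the discrepancies. Applying (\ref{landi}) to a component of
$F^+$ of dimension $f^+$, we get
$$\mld_y(V)\leq c-f^+\leq(c+1)/2,$$
a contradiction.
\QED

The bound is sharp, as is shown by the cone over the Segre variety
$\PP^k\times\PP^k$.

\medskip

PROOF OF THEOREM \ref{high}. By Lemma \ref{exist} we are under the standing
assumption. In view of Corollary \ref{seven}, it remains to show that
$H^2(F,\Q)=0$.

STEP I: the contraction extends to the total space.

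For $m$ large and divisible we have $mD_\epsilon-K=(m-1)D_{\epsilon'}$,
where $\epsilon'=m\epsilon/(m-1)<\epsilon_0$. This line bundle is semiample
and big on $X$. The Kawamata-Viehweg vanishing theorem on $X'$, together
with $R\mu_*\omega_{X'}=\omega_X$, gives $H^1(X,mD_\epsilon)=0$.

So the sections of $mD_\epsilon$ extend from $X$ to $\X$, and after
shrinking $\Delta$ they generate it. Let $f:\X\to\Y$ be the Stein
factorization of the resulting morphism over $\Delta$. Since $D_\epsilon$
is ample on $X_t$ for $t\neq0$, the fibres of $f$ of positive dimension are
exactly those of $\phi$. We denote the image of $Z$ in $\Y$ again by $Z$.

Any two points of $F$ are joined by a chain of curves on which $D_\epsilon$
has degree zero. Hence a section of $mD_\epsilon$ which is non zero at one
point of $F$ has no zeros on $F$. So $D_\epsilon$ is torsion in a
neighbourhood of $F$ in $\X$. The same argument applies to
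$D_{\epsilon/2}$. Therefore $K=2D_{\epsilon/2}-D_\epsilon$ is torsion near
$F$.

STEP II: a transversal slice.

Choose holomorphic functions $w=(w_1,\dots,w_z)$ near $y$ on $\Y$ which
restrict to local coordinates on $Z$. The topological type of $F$ is
constant for general $y\in Z$. So, by Sard's theorem, we may move $y$ and
assume that $w(y)$ is a regular value of $w\circ f$.

The corresponding level set $M$ is a manifold of dimension $c:=n+1-z$,
which contains $F$. The Stein factorization of $f|_M$ is a proper map
$g:M\to(V,y)$ to a normal germ. It contracts $F$ to $y$, and it is an
isomorphism elsewhere.

Proposition \ref{top} says that $c\geq 2e+2$. In particular $F$ has
codimension at least $2$ in $M$. Moreover $K_M\cong K|_M$ is torsion near
$F$. Hence $K_V$ is $\Q$-Cartier, and $K_M=g^*K_V$.

A divisor over $y$ has its centre on the smooth manifold $M$ inside $F$. So
its log discrepancy is at least $c-e$. Thus $V$ is klt, and
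$$\mld_y(V)\geq c-e\geq (c+2)/2 .$$

STEP III: conclusion.

Since klt singularities are rational, $R^2g_*\hol_M=0$. By the exponential
sequence, every class in $H^2(F,\Z)$ is then the Chern class of a line
bundle $N$ defined near $F$ in $M$.

By Proposition \ref{fact}, applied to the double dual of $g_*N$, a positive
power of $N$ is trivial on $M\setminus F$ after shrinking $V$. By Hartogs'
theorem it is trivial on $M$. Hence $H^2(F,\Z)$ is a torsion group.
\QED

\begin{oss}
A connected compact space of positive dimension which is projective, or
smooth and Moishezon, has non zero second Betti number. So the conclusion
of Theorem \ref{main} holds in every dimension as soon as the fibres of
$\phi$ are of one of these two kinds.

The proof also shows that Question 1 would have a positive answer in all
dimensions if the following local question had a negative one. We are
unable to decide it.
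\end{oss}

{\bf Question 2: is there an isolated singularity of dimension $c$ with a
crepant resolution whose exceptional set $F$ satisfies
$3\leq\dim F\leq (c-2)/2$ and $H^2(F,\Q)=0$?}

\end{document}
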